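\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\renewcommand{\qedsymbol}{$\boxtimes$}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hb}{\overline H{}}
\newcommand{\I}{\mathcal I}

\title{Global solutions for the cubic Schr\"odinger equation in dimension 3\\
from weighted $L^6$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poiret proved that the cubic Schr\"odinger equation on $\R^3$, with
supercritical data randomized in the tensor Hermite basis, has with positive
probability a global scattering solution whose nonlinear part is almost half a
derivative smoother than the data. We give a short proof. The bilinear estimate
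for the harmonic oscillator and the Wiener chaos estimates are replaced by
H\"older's inequality and two weighted $L^6$ bounds for a single Hermite
function. The proof also covers data in $L^2$ and gains exactly half a
derivative.
\end{abstract}

This paper concerns the equation
\begin{equation}\label{NLS}\tag{NLS}
i\partial_t u+\Delta u=K|u|^2u,\qquad (t,x)\in\R\times\R^3,\qquad K\in\{-1,1\}.
\end{equation}
It is locally well posed in $H^s$ for $s\ge\frac12$, and small data in the
critical space $H^{1/2}$ give global solutions \cite{CW}. For $s<\frac12$ it is
ill posed \cite{CCT}.

Following the probabilistic approach of Burq and Tzvetkov \cite{BT1},
Poiret \cite{P1} constructed global solutions in the ill-posed range. His proof
was later reworked by Burq, Poiret and Thomann \cite{BPT}. It moves the equation
to the harmonic oscillator by the lens transform, proves a bilinear Strichartz
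estimate by semiclassical analysis, treats the frequency interactions in
Bourgain spaces, and bounds the square and the cube of the free solution by
Wiener chaos estimates. Other proofs of the bilinear estimate are given in
\cite{PTV,SZZ}. The arguments of \cite{PRT,BKTV} do not need it, but they assume
that the coefficients of the datum are evenly spread in each eigenspace. The
argument of \cite{P2}, based on local smoothing, concerns nonlinearities of
degree at least five.

The proof given here makes no extra assumption on the coefficients. It rests on
two points.
\begin{itemize}
\item[--] A tensor Hermite function $h_n$ of frequency $\lambda_n$ satisfies
\[
\|(1+|x|)^{-1/3}h_n\|_{L^6}\lesssim\lambda_n^{-1/2},\qquad
\|(1+|x|)^{1/6}h_n\|_{L^6}\lesssim1
\]
(Section 3). Since $-\frac13+\frac16+\frac16=0$, one factor of a cubic term can
gain half a derivative while the other two absorb its weight. The nonlinear part
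of the solution can carry the weight of order $\frac16$ as well.
\item[--] Harmonic Sobolev norms can be written with finite differences of
Galilean transformations, and these transformations commute with the
nonlinearity (Section 2.3).
\end{itemize}
The nonlinear estimate then reduces to H\"older's inequality (Section 5), and
\eqref{NLS} is solved whenever one norm of the free solution is small
(Section 6). Khintchine's inequality controls this norm (Section 7), and the
theorems follow (Section 8). Section 4 shows that the random data are as rough
as the function they come from. We use no Bourgain spaces, dyadic
decompositions, pseudodifferential operators or multilinear probabilistic
estimates. Apart from textbook facts, we quote only the classical linear
inequalities \eqref{str}, \eqref{equiv}, \eqref{khin} and \eqref{L6}.
The proof in \cite{P1} also relies on each of them, or on a stronger form.

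Several ideas come from earlier work. Exchanging a spatial weight for half a
derivative is the principle of the smoothing arguments in \cite{BTT,P2}. The
closest relatives of our Hermite bounds are the estimate for products of two
Hermite functions in \cite{BTT}, credited there to G\'erard, and the weighted
$L^4$ bound of Burq and Thomann \cite[Proposition D.1]{BTh}. Fractional Galilean
norms are standard in scattering theory \cite{GOV,NO}. The probabilistic steps
follow Paley and Zygmund (see \cite{K}) in Section 4, Burq and Tzvetkov
\cite{BT1,BT2} in Section 7, and Poiret's separation of low and high modes in
Section 8.1. Our contribution is the choice of norms in Section 2.4, together
with Propositions \ref{mode} and \ref{tri}.

\section{Introduction and notation}

Let $\psi_k$, $k\in\N$, be the real $L^2$-normalized Hermite functions on $\R$,
so that $-\psi_k''+y^2\psi_k=\mu_k^2\psi_k$ with $\mu_k=\sqrt{2k+1}$. For
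$n\in\N^3$ put
\[
h_n(x)=\psi_{n_1}(x_1)\psi_{n_2}(x_2)\psi_{n_3}(x_3),\qquad
\lambda_n=(\mu_{n_1}^2+\mu_{n_2}^2+\mu_{n_3}^2)^{1/2}.
\]
The $h_n$ form an orthonormal basis of $L^2(\R^3)$, and $Hh_n=\lambda_n^2h_n$
for $H=-\Delta+|x|^2$. We write $H^r$ and $W^{r,p}$ for the usual Sobolev spaces
on $\R^3$, and $S(t)=e^{it\Delta}$.

\begin{dfn}
For $r\ge0$, the space $\Hb^r$ consists of the functions $f=\sum d_nh_n$ with
$\|f\|_{\Hb^r}^2=\sum\lambda_n^{2r}|d_n|^2<\infty$. The space $X^r$ is the
intersection of the spaces $L^q(\R;W^{r,p})$ over $2\le q\le\infty$,
$\frac2q+\frac3p=\frac32$, with the supremum of their norms.
\end{dfn}

Throughout the paper,
\[
0\le\sigma<\tfrac12,\qquad \tfrac12\le s\le\tfrac12+\sigma,\qquad
u_0=\sum c_nh_n\in\Hb^\sigma,\qquad u_0^\omega=\sum c_ng_n(\omega)h_n,
\]
where the $g_n$ are independent random variables on $(\Omega,P)$. In the
\emph{Gaussian case} they have density $\pi^{-1}e^{-|z|^2}$ on $\mathbb C$. In
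the \emph{Bernoulli case} $g_n=\epsilon b_n$, where $\epsilon>0$ and the $b_n$
are uniform signs. In both cases $u_0^\omega\in\Hb^\sigma$ outside a null set,
which we discard. Unless stated otherwise, constants depend only on $s$.

\begin{thm}\label{thm1}
In the Gaussian case there is an event $\Omega'$ with the following properties.
\begin{itemize}
\item[i)] $P(\Omega')>0$.
\item[ii)] For $\omega\in\Omega'$, \eqref{NLS} has a unique global solution
$u\in e^{it\Delta}u_0^\omega+X^s$ with $u(0)=u_0^\omega$.
\item[iii)] For $\omega\in\Omega'$ there are $L_\pm\in\Hb^s$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_0^\omega-e^{it\Delta}L_\pm\|_{H^s}=0.
\]
\end{itemize}
Moreover, let $\sigma'>\sigma$. If $u_0\notin\Hb^{\sigma'}$, then
$P(u_0^\omega\in H^{\sigma'})=0$. If $2\le\|u_0\|_{\Hb^{\sigma'}}<\infty$, then,
with $C=C(s,\sigma,\sigma')$,
\begin{equation}\label{lower}
P(\Omega')\ge\exp\Big(-C\,\|u_0\|_{\Hb^{\sigma'}}^{6/(\sigma'-\sigma)}
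\log\|u_0\|_{\Hb^{\sigma'}}\Big).
\end{equation}
\end{thm}

This is the main theorem of \cite{P1}, where it is stated for $\sigma>0$ and
$\frac12<s<\frac12+\sigma$, with an extra factor $1-\alpha$ in \eqref{lower}.
The two companion theorems of that paper follow from the same estimates.

\begin{thm}\label{thm2}
In the Gaussian case, for every $\eta>0$,
\[
P\big(\Omega'\ \big|\ \|u_0^\omega\|_{\Hb^\sigma}\le\eta\big)\ge1-C\eta^2.
\]
Suppose that two functions of $\Hb^\sigma$ are randomized independently, and
that both random data are conditioned to have norm at most $\eta$. Then, with
probability at least $1-C\eta^2$, both solutions $u,u'$ are global and
$\|u-u'\|_{X^0}\le C\eta$.
\end{thm}

\begin{thm}\label{thm3}
In the Bernoulli case, ii) and iii) hold on an event of probability at least
$1-C\exp(-c\,\epsilon^{-2}\|u_0\|_{\Hb^\sigma}^{-2})$. If $u_0\notin\Hb^s$, then
$P(u_0^\omega\in H^s)=0$.
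\end{thm}

We do not discuss the extension to other dimensions and powers that is sketched
at the end of \cite{P1}.

\section{Preliminary results}

\subsection{Classical inequalities}

We write $Sf$ for the function $(t,x)\mapsto S(t)f(x)$. Time norms are taken
over $\R$ unless an interval is shown. The Strichartz estimates, including the
endpoint $L^2_tL^6_x$ \cite{KT}, state that
\begin{equation}\label{str}
\|Sf\|_{X^r}\lesssim\|f\|_{H^r}\qquad(r\ge0).
\end{equation}
Since $W^{1/2,3}\subset L^6$, we have $X^s\subset L^4_tL^6_x$. For $r\ge0$, with
constants depending on $r$,
\begin{equation}\label{equiv}
\|f\|_{\Hb^r}\simeq\|f\|_{H^r}+\|\langle x\rangle^rf\|_{L^2}
\end{equation}
(see for instance \cite{DG}). Khintchine's inequality for independent uniform
signs is
\begin{equation}\label{khin}
\Big\|\sum b_nd_n\Big\|_{L^q(\Omega)}\lesssim
\sqrt q\,\Big(\sum|d_n|^2\Big)^{1/2}\qquad(2\le q<\infty).
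\end{equation}

\subsection{Basic properties of the Hermite functions}

Each $h_n$ is an eigenfunction of the unitary Fourier transform, so
$|\widehat h_n|=|h_n|$. We have the recurrence relations
\begin{equation}\label{ladder}
y\psi_k=\sqrt{\tfrac k2}\,\psi_{k-1}+\sqrt{\tfrac{k+1}2}\,\psi_{k+1},\qquad
\psi_k'=\sqrt{\tfrac k2}\,\psi_{k-1}-\sqrt{\tfrac{k+1}2}\,\psi_{k+1}.
\end{equation}
The only size estimate that we quote is
\begin{equation}\label{L6}
\|\psi_k\|_{L^6(\R)}\lesssim\mu_k^{-1/6}.
\end{equation}
See \cite[Lemma 1.5.2]{T} or \cite{KoT}, which give the sharp exponent
$-\frac29$. Put
\[
\tau=\tau(t)=\sqrt{1+4t^2},\qquad \rho=\rho(t,x)=1+|x|/\tau .
\]
The free evolution of $h_n$ is given by the classical formula
\[
S(t)h_n(x)=\tau^{-3/2}
\exp\Big(\frac{it|x|^2}{\tau^2}-\frac i2\lambda_n^2\arctan 2t\Big)\,h_n(x/\tau),
\]
which can be checked by differentiation. Hence, for every real $\gamma$,
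\begin{equation}\label{scale}
\|\rho^\gamma S(t)h_n\|_{L^6_x}=\tau^{-1}\|(1+|x|)^\gamma h_n\|_{L^6}.
\end{equation}

\subsection{The Galilean transformations}

Let $A$ range over the six operators $x_j$ and $D_j=-i\partial_j$. For
$a=(A,\theta)$ with $0<\theta\le1$, define
\[
G_au(t)=S(t)e^{i\theta A}S(-t)u(t),\qquad \delta_au=G_au-u.
\]
If $e_j$ denotes the $j$-th coordinate vector, then
\begin{equation}\label{gal}
G_{(D_j,\theta)}u(t,x)=u(t,x+\theta e_j),\qquad
G_{(x_j,\theta)}u(t,x)=e^{i(\theta x_j-\theta^2t)}u(t,x-2t\theta e_j).
\end{equation}
For a function $\phi$ of $a$ we write
\[
\|\phi\|_{L^2_a}^2=\sum_A\int_0^1|\phi(A,\theta)|^2\,\frac{d\theta}{\theta^{1+2s}}.
\]

\begin{lem}
At each time $t$, for all $a$ and all $|\gamma|\le1$,
\begin{gather}
G_a(u_1\overline{u_2}u_3)=G_au_1\,\overline{G_au_2}\,G_au_3,\label{gauge}\\
\|\rho^\gamma G_au\|_{L^6_x}\le2\|\rho^\gamma u\|_{L^6_x},\label{bdd}\\
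\|S(-t)u(t)\|_{\Hb^s}\simeq\|u\|_{L^2_x}+\|\delta_au\|_{L^2_aL^2_x}.\label{diff}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{gal}, $G_a$ is a translation followed by multiplication by a function
of modulus one. This gives \eqref{gauge}. The translation has length at most
$\tau$, so it changes $\rho$ by at most $1$, and therefore by a factor of at
most $2$. This gives \eqref{bdd}. Since $0<s<1$, a change of scale shows that
\[
1+\int_0^1|e^{i\theta y}-1|^2\,\frac{d\theta}{\theta^{1+2s}}
\simeq\langle y\rangle^{2s}\qquad(y\in\R).
\]
By Plancherel's theorem and \eqref{equiv}, it follows that
\begin{equation}\label{diff0}
\|f\|_{\Hb^s}\simeq\|f\|_{L^2}+\|(e^{i\theta A}-1)f\|_{L^2_aL^2_x}.
\end{equation}
Taking $f=S(-t)u(t)$ gives \eqref{diff}, because $S(t)$ is unitary on $L^2$.
\end{proof}

\subsection{The function spaces}

\begin{dfn}
The spaces $Y$, $V$ and $Z$ of functions on $\R\times\R^3$ are defined by the
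norms
\begin{align*}
\|u\|_Y&=\|u\|_{L^4_tL^6_x}+\|\rho^{1/6}u\|_{L^3_tL^6_x},\\
\|u\|_V&=\|u\|_Y+\|\delta_au\|_{L^2_tL^2_aL^6_x},\\
\|u\|_Z&=\|u\|_Y+\|\rho^{-1/3}\delta_au\|_{L^3_tL^2_aL^6_x}.
\end{align*}
As usual, $\|u\|_{V+Z}=\inf\{\|v\|_V+\|z\|_Z:\ u=v+z\}$. For $f\in L^2$ we put
\[
N(f)=\|Sf\|_Z\in[0,\infty].
\]
\end{dfn}

The random free solution will lie in $Z$, and the nonlinear part in $V$. Let
\[
\I F(t)=S(t)\int_0^tF(t')\,dt'.
\]

\begin{prop}\label{lin}
We have $\|Sf\|_V\lesssim\|f\|_{\Hb^s}$ and
$\|\I F\|_V+\|\I F\|_{X^s}\lesssim\|F\|_{L^1_t\Hb^s}$.
\end{prop}

\begin{proof}
Since $\delta_aSf=S(e^{i\theta A}-1)f$, Fubini's theorem, \eqref{str} and
\eqref{diff0} give
\[
\|\delta_aSf\|_{L^2_tL^2_aL^6_x}+\|Sf\|_{L^4_tL^6_x}\lesssim\|f\|_{\Hb^s}.
\]
For the weighted term, the identity $x_jS(t)=S(t)(x_j+2tD_j)$ gives
$\rho|Sf|\le|Sf|+\sum_A|SAf|$. Hence, by \eqref{str},
\[
\|Sf\|_{L^2_tL^6_x}\lesssim\|f\|_{L^2},\qquad
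\|\rho Sf\|_{L^2_tL^6_x}\lesssim\|f\|_{\Hb^1}.
\]
Complex interpolation (the three lines theorem for
$\zeta\mapsto\rho^\zeta SH^{-\zeta/2}f$, with $f$ a finite Hermite sum) yields
$\|\rho^{1/2}Sf\|_{L^2_tL^6_x}\lesssim\|f\|_{\Hb^{1/2}}$. By H\"older's
inequality,
\[
\|\rho^{1/6}Sf\|_{L^3_tL^6_x}\le
\|\rho^{1/2}Sf\|_{L^2_tL^6_x}^{1/3}\|Sf\|_{L^4_tL^6_x}^{2/3}
\lesssim\|f\|_{\Hb^s}.
\]
This proves the first estimate. For the second, write
$\I F(t)=\int_\R\chi(t,t')S(t)F(t')\,dt'$ with $|\chi|\le1$. Multiplication by
the function of time $\chi(\cdot,t')$ does not increase the norms of $V$ and
$X^s$. So Minkowski's inequality in $t'$ reduces the claim to the first estimate
and \eqref{str}.
\end{proof}

\section{The weighted estimate for the harmonic oscillator}

The gain of half a derivative comes from the following lemma.

\begin{lem}\label{herm}
For all $n\in\N^3$,
\[
\|(1+|x|)^{1/6}h_n\|_{L^6}\lesssim1,\qquad
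\|(1+|x|)^{-1/3}h_n\|_{L^6}\lesssim\lambda_n^{-1/2}.
\]
\end{lem}

\begin{proof}
We start in dimension one, with $\psi=\psi_k$ and $\mu=\mu_k$. By \eqref{ladder}
and \eqref{L6}, $\|y\psi\|_{L^6}\lesssim\mu^{5/6}$. Therefore
\begin{equation}\label{1da}
\int(1+|y|)\psi^6\le\|(1+|y|)\psi\|_{L^6}\|\psi\|_{L^6}^5\lesssim1.
\end{equation}
The function $Q=(\psi')^2+(\mu^2-y^2)\psi^2$ vanishes at infinity and satisfies
$Q'=-2y\psi^2$. Hence $Q\le2\|y\psi\|_{L^2}\le2\mu$, and so $\psi^2\le3/\mu$ for
$|y|\le\mu/2$. For $|y|\ge\mu/2$ we have $(1+|y|)^{-2}\le8\mu^{-3}(1+|y|)$. Thus
\begin{equation}\label{1db}
\int\frac{\psi^6}{(1+|y|)^2}\le\frac{27}{\mu^3}\int\frac{dy}{(1+|y|)^2}
+\frac8{\mu^3}\int(1+|y|)\psi^6\lesssim\mu^{-3}.
\end{equation}

In dimension three, the first bound follows from \eqref{1da} and
$1+|x|\le\prod_j(1+|x_j|)$. For the second, choose $j$ with
$\mu_{n_j}^2\ge\lambda_n^2/3$ and bound $(1+|x|)^{-2}$ by $(1+|x_j|)^{-2}$. Then
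use \eqref{1db} in $x_j$ and \eqref{1da} in the other two variables.
\end{proof}

\begin{prop}\label{mode}
For all $n\in\N^3$, we have $N(h_n)\lesssim\lambda_n^{s-1/2}\le\lambda_n^\sigma$.
\end{prop}

\begin{proof}
Since $\tau^{-1}\in L^3(\R)\cap L^4(\R)$, Lemma \ref{herm} and \eqref{scale}
give $\|Sh_n\|_Y\lesssim1$. We claim that
\begin{equation}\label{min}
\|\rho^{-1/3}\delta_aSh_n\|_{L^6_x}\lesssim
\tau^{-1}\lambda_n^{-1/2}\min(1,\theta\lambda_n).
\end{equation}
The bound with $1$ in place of the minimum follows from \eqref{bdd},
\eqref{scale} and Lemma \ref{herm}. For the other bound, write
\[
\delta_aSh_n=i\int_0^\theta G_{(A,\theta')}SAh_n\,d\theta'.
\]
By \eqref{ladder}, $Ah_n$ is a combination of at most two functions $h_m$ with
$\lambda_m\simeq\lambda_n$, and its coefficients have modulus at most
$\lambda_n$. The same three estimates, applied to these $h_m$, complete the
proof of \eqref{min}. Finally,
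$\|\min(1,\theta\lambda_n)\|_{L^2_a}\lesssim\lambda_n^s$ because $0<s<1$, and we
take the $L^3_t$ norm.
\end{proof}

\section{Random initial data and Sobolev spaces}

\begin{prop}\label{rough}
In both the Gaussian and the Bernoulli case, if $r\ge0$ and $u_0\notin\Hb^r$,
then $P(u_0^\omega\in H^r)=0$.
\end{prop}

\begin{proof}
Suppose that the probability is positive. By the zero--one law it equals $1$, so
for large $R$ the event $B=\{\|u_0^\omega\|_{H^r}\le R\}$ satisfies
$P(B^c)\le\frac1{12}$. Let
$W(\xi)=\widehat{u_0^\omega}(\xi)=\sum c_ng_n\widehat h_n(\xi)$. For almost
every $\xi$, expanding the fourth power gives $E|W|^4\le3(E|W|^2)^2<\infty$.
By the Cauchy--Schwarz inequality, $E[1_{B^c}|W|^2]\le\frac12E|W|^2$, that is,
$E|W|^2\le2E[1_B|W|^2]$. Integrating against $\langle\xi\rangle^{2r}d\xi$, we
obtain
\[
\sum|c_n|^2\,E|g_n|^2\,\|h_n\|_{H^r}^2\le2R^2.
\]
Since $|\widehat h_n|=|h_n|$, the two terms on the right of \eqref{equiv} are
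equal for $f=h_n$ (an observation also used in \cite{P1}). Hence
$\|h_n\|_{H^r}\simeq\lambda_n^r$, and $u_0\in\Hb^r$.
\end{proof}

\section{The fixed point argument}

One estimate covers all the interactions between the free solution and the
nonlinear part.

\begin{prop}\label{tri}
For $u_1,u_2,u_3\in V+Z$,
\[
\|S(-t)(u_1\overline{u_2}u_3)\|_{L^1_t\Hb^s}\lesssim\prod_{j=1}^3\|u_j\|_{V+Z}.
\]
\end{prop}

\begin{proof}
By trilinearity, it suffices to treat the case where each $u_j$ is measured in
$V$ or in $Z$. Both norms dominate that of $Y$. We estimate the two terms in
\eqref{diff}. Since $\rho\ge1$,
\[
\|u_1\overline{u_2}u_3\|_{L^1_tL^2_x}\le\prod_j\|u_j\|_{L^3_tL^6_x}
\le\prod_j\|u_j\|_Y.
\]
By \eqref{gauge},
\[
\delta_a(u_1\overline{u_2}u_3)=\delta_au_1\,\overline{G_au_2}\,G_au_3
+u_1\,\overline{\delta_au_2}\,G_au_3+u_1\,\overline{u_2}\,\delta_au_3 .
\]
The three terms are treated in the same way, so consider the first. For
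$\gamma\in\{0,\frac16\}$ and fixed $t$, H\"older's inequality and \eqref{bdd}
give
\[
\|\delta_au_1\,\overline{G_au_2}\,G_au_3\|_{L^2_aL^2_x}\le
4\,\|\rho^{-2\gamma}\delta_au_1\|_{L^2_aL^6_x}
\|\rho^\gamma u_2\|_{L^6_x}\|\rho^\gamma u_3\|_{L^6_x}.
\]
If $u_1\in V$, take $\gamma=0$ and apply H\"older's inequality in time with
exponents $(2,4,4)$. If $u_1\in Z$, take $\gamma=\frac16$ and exponents
$(3,3,3)$.
\end{proof}

\section{Global solutions of (NLS)}

All the solutions considered belong to $X^0\cap L^4_tL^6_x\subset L^3_tL^6_x$.
For such functions $|u|^2u\in L^1_tL^2_x$. So \eqref{NLS} with datum $f\in L^2$
is equivalent to Duhamel's formula
\begin{equation}\label{duh}
u=Sf+\I\big[-iKS(-t)(|u|^2u)\big].
\end{equation}

\begin{thm}\label{exist}
There is $\kappa>0$ with the following property. If $f\in L^2$ and
$N(f)\le\kappa$, then \eqref{NLS} has a global solution $u\in Sf+X^s$ with
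$u(0)=f$ and $\|u\|_{L^4_tL^6_x}\lesssim\kappa$. Moreover, $S(-t)u(t)-f$ has
limits $L_\pm$ in $\Hb^s$ as $t\to\pm\infty$.
\end{thm}

\begin{proof}
For $F$ in the closed ball of radius $\kappa$ of $L^1(\R;\Hb^s)$, set
\[
u=Sf+\I F,\qquad \Phi(F)=-iKS(-t)(|u|^2u).
\]
Let $u'$ correspond to another element $F'$ of the ball. By Proposition
\ref{lin}, $\|u\|_{V+Z}+\|u'\|_{V+Z}\lesssim\kappa$ and
$\|u-u'\|_V\lesssim\|F-F'\|_{L^1_t\Hb^s}$. Proposition \ref{tri} then gives
\[
\|\Phi(F)\|_{L^1_t\Hb^s}\le C\kappa^3,\qquad
\|\Phi(F)-\Phi(F')\|_{L^1_t\Hb^s}\le C\kappa^2\|F-F'\|_{L^1_t\Hb^s}.
\]
If $C\kappa^2\le\frac12$, then $\Phi$ is a contraction of the ball and has a
fixed point $F$. The corresponding $u$ satisfies \eqref{duh}, and $\I F\in X^s$
by Proposition \ref{lin}. Finally, $S(-t)u(t)-f=\int_0^tF$ converges in $\Hb^s$
to $L_\pm=\int_0^{\pm\infty}F$.
\end{proof}

\begin{prop}\label{uniq}
Any two solutions $u,u'\in X^0\cap L^4_tL^6_x$ of \eqref{NLS} satisfy
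\[
\|u-u'\|_{X^0}\le C'\|u(0)-u'(0)\|_{L^2},
\]
where $C'$ depends only on a bound for their $L^4_tL^6_x$ norms. In particular,
the solution of Theorem \ref{exist} is unique in $Sf+X^s$.
\end{prop}

\begin{proof}
Let $w=u-u'$, and let $J$ be an interval containing $t_0$. Duhamel's formula,
\eqref{str} and Minkowski's and H\"older's inequalities give
\begin{align*}
\|w\|_{X^0(J)}&\lesssim\|w(t_0)\|_{L^2}+\big\||u|^2u-|u'|^2u'\big\|_{L^1(J;L^2)}\\
&\lesssim\|w(t_0)\|_{L^2}
+\big(\|u\|_{L^4(J;L^6)}^2+\|u'\|_{L^4(J;L^6)}^2\big)\|w\|_{L^2(J;L^6)}.
\end{align*}
Divide $\R$ into finitely many intervals on which the last term can be absorbed
by the left side, and iterate from $t_0=0$. The number of intervals depends only
on the $L^4_tL^6_x$ bound. For the last assertion, note that
$Sf+X^s\subset X^0\cap L^4_tL^6_x$ when $N(f)<\infty$.
\end{proof}

\section{Estimate of the random initial data}

If $f_k\to f$ in $L^2$, then $Sf_k$ and $\delta_aSf_k$ converge in $L^2_x$ for
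each $(t,a)$. By Fatou's lemma, $N(f)\le\liminf N(f_k)$. In particular
$N(u_0^\omega)$ is measurable.

\begin{prop}
For $q\ge6$ and independent uniform signs $b_n$,
\begin{equation}\label{mom}
\Big\|N\Big(\sum b_nc_nh_n\Big)\Big\|_{L^q(\Omega)}
\le C\sqrt q\,\|u_0\|_{\Hb^\sigma}.
\end{equation}
In the Gaussian case, for every event $B$ determined by the moduli $|g_n|$,
\begin{equation}\label{cond}
E\big[1_B\,N(u_0^\omega)^2\big]\le
C\,E\big[1_B\,\|u_0^\omega\|_{\Hb^\sigma}^2\big].
\end{equation}
\end{prop}

\begin{proof}
By lower semicontinuity, it suffices to prove \eqref{mom} for finite sums. Each
of the three terms of $N(f)$ has the form $\|Tf\|_{\mathcal L}$, where $T$ is
linear and $\mathcal L$ is a mixed Lebesgue space with exponents in $[2,6]$.
Minkowski's inequality, \eqref{khin}, and Minkowski's inequality again give
\[
\Big\|\sum b_nc_nTh_n\Big\|_{L^q(\Omega;\mathcal L)}
\lesssim\sqrt q\,\Big\|\Big(\sum|c_nTh_n|^2\Big)^{1/2}\Big\|_{\mathcal L}
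\le\sqrt q\,\Big(\sum|c_n|^2N(h_n)^2\Big)^{1/2}.
\]
Now \eqref{mom} follows from Proposition \ref{mode}.

For \eqref{cond}, take the signs independent of $(g_n)$. The sequence $(b_ng_n)$
has the same law and the same moduli as $(g_n)$. Apply \eqref{mom} with $q=6$ to
the coefficients $c_ng_n$, with the $g_n$ fixed. Then square, multiply by $1_B$
and integrate in $(g_n)$.
\end{proof}

\section{Proofs of the theorems}

In both cases we take
\[
\Omega'=\{\omega:\ N(u_0^\omega)\le\kappa\}.
\]
On this event, ii) follows from Theorem \ref{exist} and Proposition \ref{uniq}.
So does iii), because $\Hb^s\subset H^s$ and $S(t)$ is unitary on $H^s$. The
assertions on the Sobolev regularity of $u_0^\omega$ are Proposition
\ref{rough}. It remains to estimate the probability of $\Omega'$.

\subsection{Proof of Theorem \ref{thm1}}

For $M\ge1$ write $u_0=u_{\le M}+u_{>M}$, according to whether $\lambda_n\le M$
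or $\lambda_n>M$. By \eqref{cond} with $B=\Omega$ and Markov's inequality, there
is $c_0\in(0,1]$ such that
\[
\|u_{>M}\|_{\Hb^\sigma}\le c_0\quad\Longrightarrow\quad
P\big(N(u_{>M}^\omega)\le\kappa/2\big)\ge\tfrac12 .
\]
The condition on the left holds for all large $M$. Fix any $M\ge1$ for which it
holds.

At most $M^6$ indices satisfy $\lambda_n\le M$. If $|g_n|\le\beta$ for all of
them, then Proposition \ref{mode} and the Cauchy--Schwarz inequality give
\[
N(u_{\le M}^\omega)\le C\beta\sum_{\lambda_n\le M}|c_n|\lambda_n^\sigma
\le C\beta M^3\|u_0\|_{\Hb^\sigma}.
\]
This is at most $\kappa/2$ for $\beta=c_1M^{-3}(1+\|u_0\|_{\Hb^\sigma})^{-1}$,
where $c_1\in(0,1]$ is a small constant. Since
$P(|g_n|\le\beta)=1-e^{-\beta^2}\ge\beta^2/2$, independence and the triangle
inequality for $N$ yield
\[
P(\Omega')\ge\tfrac12\,(\beta^2/2)^{M^6}>0 .
\]
This proves i). If $m=\|u_0\|_{\Hb^{\sigma'}}\in[2,\infty)$, then
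$\|u_{>M}\|_{\Hb^\sigma}\le M^{\sigma-\sigma'}m$, so we may take
$M=(m/c_0)^{1/(\sigma'-\sigma)}$. As $\|u_0\|_{\Hb^\sigma}\le m$, we have
$\log(2/\beta^2)\le C(s,\sigma,\sigma')\log m$, and \eqref{lower} follows.
\hfill$\boxtimes$

\subsection{Proof of Theorem \ref{thm2}}

The event $B=\{\|u_0^\omega\|_{\Hb^\sigma}\le\eta\}$ is determined by the
$|g_n|$. It has positive probability, by the preceding argument with the norm of
$\Hb^\sigma$ in place of $N$ and $\eta$ in place of $\kappa$. By \eqref{cond},
\[
\kappa^2P(B\setminus\Omega')\le C\eta^2P(B),
\]
which is the first assertion. Two independent data remain independent after the
conditioning. So both satisfy the hypothesis of Theorem \ref{exist} with
conditional probability at least $1-C\eta^2$. Their distance in $L^2$ is at most
$2\eta$, and Proposition \ref{uniq} gives $\|u-u'\|_{X^0}\le C\eta$.
\hfill$\boxtimes$

\subsection{Proof of Theorem \ref{thm3}}

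We may assume $u_0\ne0$. By \eqref{mom} and Markov's inequality,
\[
1-P(\Omega')\le\big(C\sqrt q\,\epsilon\,\|u_0\|_{\Hb^\sigma}/\kappa\big)^q
\qquad(q\ge6).
\]
Let $q_0=\big(\kappa/(eC\epsilon\|u_0\|_{\Hb^\sigma})\big)^2$. Then
$1-P(\Omega')\le e^{6-q_0}$. This follows by taking $q=q_0$ if $q_0\ge6$, and it
is trivial otherwise. \hfill$\boxtimes$

\begin{thebibliography}{99}\small

\bibitem{BKTV} N. Burq, H. Koch, N. Tzvetkov, N. Visciglia,
\emph{Almost surely smoothed scattering for cubic NLS}, arXiv:2406.07713.

\bibitem{BPT} N. Burq, A. Poiret, L. Thomann, \emph{Bilinear Strichartz
estimates and almost sure global solutions for the nonlinear Schr\"odinger
equation}, arXiv:2304.10979.

\bibitem{BTh} N. Burq, L. Thomann, \emph{Almost sure scattering for the one
dimensional nonlinear Schr\"odinger equation}, arXiv:2012.13571.

\bibitem{BTT} N. Burq, L. Thomann, N. Tzvetkov, \emph{Long time dynamics for the
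one dimensional non linear Schr\"odinger equation}, Ann. Inst. Fourier 63
(2013), 2137--2198.

\bibitem{BT1} N. Burq, N. Tzvetkov, \emph{Random data Cauchy theory for
supercritical wave equations I: local theory}, Invent. Math. 173 (2008),
449--475.

\bibitem{BT2} N. Burq, N. Tzvetkov, \emph{Probabilistic well-posedness for the
cubic wave equation}, J. Eur. Math. Soc. 16 (2014), 1--30.

\bibitem{CW} T. Cazenave, F. Weissler, \emph{The Cauchy problem for the critical
nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990), 807--836.

\bibitem{CCT} M. Christ, J. Colliander, T. Tao, \emph{Ill-posedness for
nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{DG} J. Dziuba\'nski, P. G\l owacki, \emph{Sobolev spaces related to
Schr\"odinger operators with polynomial potentials}, Math. Z. 262 (2009),
881--894.

\bibitem{GOV} J. Ginibre, T. Ozawa, G. Velo, \emph{On the existence of the wave
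operators for a class of nonlinear Schr\"odinger equations}, Ann. Inst.
H. Poincar\'e Phys. Th\'eor. 60 (1994), 211--239.

\bibitem{K} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed.,
Cambridge University Press, 1985.

\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. 120 (1998), 955--980.

\bibitem{KoT} H. Koch, D. Tataru, \emph{$L^p$ eigenfunction bounds for the
Hermite operator}, Duke Math. J. 128 (2005), 369--392.

\bibitem{NO} K. Nakanishi, T. Ozawa, \emph{Remarks on scattering for nonlinear
Schr\"odinger equations}, NoDEA 9 (2002), 45--68.

\bibitem{PTV} F. Planchon, N. Tzvetkov, N. Visciglia, \emph{Growth of Sobolev
norms for 2d NLS with harmonic potential}, Rev. Mat. Iberoam. 39 (2023).

\bibitem{P1} A. Poiret, \emph{Solutions globales pour l'\'equation de
Schr\"odinger cubique en dimension 3}, arXiv preprint, July 2012.

\bibitem{P2} A. Poiret, \emph{Solutions globales pour des \'equations de
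Schr\"odinger sur-critiques en toutes dimensions}, arXiv:1207.3519.

\bibitem{PRT} A. Poiret, D. Robert, L. Thomann, \emph{Probabilistic global
well-posedness for the supercritical nonlinear harmonic oscillator}, Anal. PDE 7
(2014), 997--1026.

\bibitem{SZZ} Y. Song, R. Zhang, J. Zheng, \emph{On growth of Sobolev norms for
cubic Schr\"odinger equation with harmonic potential in dimensions $d=2,3$},
arXiv:2506.17731.

\bibitem{T} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions},
Mathematical Notes 42, Princeton University Press, 1993.

\end{thebibliography}
\end{document}
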